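\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}_\nu}
\newcommand{\Hess}{\nabla^2}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\large\bf An entropic dimensional Brunn--Minkowski inequality\\ for all log-concave measures}
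\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:}
Let $\mu$ be an even log-concave probability measure on $\R^n$, and let $\mu_0,\mu_1$ have even log-concave densities with respect to $\mu$. We construct a coupling $(X_0,X_1)$ of $\mu_0$ and $\mu_1$ such that, for all $\lambda\in[0,1]$,
\[
e^{-p_nD((1-\lambda)X_0+\lambda X_1\|\mu)}\ge(1-\lambda)e^{-p_nD(X_0\|\mu)}+\lambda e^{-p_nD(X_1\|\mu)},
\qquad p_n=\frac cn,
\]
where $D$ is the relative entropy and $c>0$ is an absolute constant. The order of $p_n$ is optimal. Moreover, the measure of smaller relative entropy may be arbitrary, and evenness may be replaced by a condition on position. In particular, a dimensional Brunn--Minkowski inequality with exponent $c/n$ holds between a symmetric convex set and any Borel set of at least the same measure.
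\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}
\vskip 5pt

We work in $\R^n$, $n\ge1$. By the Brunn--Minkowski inequality, the $n$-th root of volume is concave under Minkowski combinations of Borel sets. McCann \cite{McCann} found a stronger statement behind this fact: two random vectors can always be coupled so that $e^{h/n}$ is concave along their convex combinations, where $h$ is the differential entropy. Taking uniform distributions gives back the inequality for sets.

Now replace volume by an even log-concave probability measure $\mu$. The dimensional Brunn--Minkowski conjecture of Gardner and Zvavitch \cite{GZ} and of Colesanti, Livshyts and Marsiglietti \cite{CLM} states that
\begin{equation}\label{eq:dimBM}
\mu((1-\lambda)K+\lambda L)^{p}\ge(1-\lambda)\mu(K)^{p}+\lambda\mu(L)^{p}
\end{equation}
holds with $p=\frac1n$ for nonempty symmetric convex sets $K,L$. Eskenazis and Moschidis \cite{EM} settled the Gaussian case, and Cordero-Erausquin and Rotem \cite{CR} the rotationally invariant case. For general $\mu$, the exponents $n^{-4-o(1)}$, $\frac{c}{n^3\ln n}$ and $\frac{c}{n^2\ln n}$ were obtained in turn by Livshyts \cite{Livshyts}, by Eskenazis, Giannopoulos and Tziotziou \cite{EGT}, and by Yang \cite{Yang}. A recent preprint of OpenAI \cite{OpenAI} proves the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}, which gives $p=\frac1n$ by \cite{LMNZ}. See Liu, Sun and Xiong \cite{LSX} for a centered version of the logarithmic inequality.

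These results give no analogue of McCann's theorem, and they require both sets to be convex. The analogue in question is the entropic form of the conjecture, studied by Aishwarya and Rotem \cite{AR} and by Aishwarya and Li \cite{AL}. Write $D(\cdot\|\mu)$ for the relative entropy. Given probability measures $\mu_0,\mu_1$ with even log-concave densities with respect to $\mu$, one asks for a coupling $(X_0,X_1)$ of $\mu_0$ and $\mu_1$ such that
\begin{equation}\label{eq:entropic}
e^{-pD((1-\lambda)X_0+\lambda X_1\|\mu)}\ge(1-\lambda)e^{-pD(X_0\|\mu)}+\lambda e^{-pD(X_1\|\mu)}.
\end{equation}
This was proved in \cite{AL} for the Gaussian measure with $p=\frac1n$, and \cite{AR} treats homogeneous potentials, with an exponent that depends on the degree. Inequality \eqref{eq:entropic} implies \eqref{eq:dimBM}. The usual way back from sets to entropy passes through typical sets in high-dimensional products, which are not convex. We know of no earlier positive exponent in \eqref{eq:entropic} that is valid for all even log-concave measures on $\R^n$.

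We obtain such an exponent, of the optimal order. Call a probability measure $\mu_0$ \emph{admissible} for $\mu$ if $d\mu_0=f\,d\mu$, where $f:\R^n\to[0,\infty)$ is log-concave and
\begin{equation}\label{eq:position}
\int_{\R^n}f(x-w)\,d\mu(x)\le1\qquad\text{for all }w\in\R^n.
\end{equation}
If $f$ and $\mu$ are even, then \eqref{eq:position} is automatic, because its left side is even and log-concave in $w$ by Pr\'ekopa's theorem.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\mu$ be a log-concave probability measure on $\R^n$, let $\mu_0$ be admissible for $\mu$, and let $\mu_1$ be any probability measure with $D(\mu_1\|\mu)\le D(\mu_0\|\mu)$. Then there is a coupling $(X_0,X_1)$ of $\mu_0$ and $\mu_1$ for which \eqref{eq:entropic} holds for all $\lambda\in[0,1]$ with
\[
p=\frac cn.
\]
In particular, such a coupling exists whenever $\mu$ is even and $\mu_0,\mu_1$ have even log-concave densities with respect to $\mu$.
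\end{theorem}

Since $\mu_1$ is arbitrary, one of the sets in \eqref{eq:dimBM} need be neither convex nor symmetric.

\begin{theorem}\label{sets}
Let $\mu$ be a log-concave probability measure on $\R^n$, and let $K$ be a convex set with $\mu(K)=\max_w\mu(K+w)>0$. Then \eqref{eq:dimBM} holds with $p=\frac cn$ for every Borel set $L$ with $\mu(L)\ge\mu(K)$ and every $\lambda\in[0,1]$. If $\mu$ is even, this applies to every symmetric convex set $K$ of positive measure.
\end{theorem}

Small concentric cubes show that $c\le1$ in both theorems; we do not obtain $c=1$. The hypothesis $\mu(L)\ge\mu(K)$ cannot be omitted, as a ball $L$ far from the origin shows.

The proof compares the mean potentials of $\mu_0$ and $\mu_1$. Write $d\mu=e^{-V}dx$. If $\delta=\int V\,d\mu_0-\int V\,d\mu_1$ is nonpositive, McCann's coupling already gives \eqref{eq:entropic}. The difficulty is to turn a positive $\delta$ into a gain in entropy of order $\delta^2/n$. We do this in Lemma~\ref{lem:coupling}, by running Eldan's stochastic localization \cite{Eldan} on both measures with a single Brownian motion. Couplings through a common Brownian motion were used for related inequalities by Borell \cite{Borell}, Lehec \cite{Lehec}, and Eldan and Mikulincer \cite{EMik}. Here the process is steered by the inverse of the \emph{sum} of the two covariance matrices. With this choice one bounded matrix controls both $\delta$ and the gain in entropy, and only one of the measures has to be log-concave. The control of $\delta$ rests on a Hilbert--Schmidt estimate for $\Cov(\nabla V,x)$ (Lemma~\ref{lem:HS}). It takes the place of the bound on $\int|\nabla V|\,d\mu$ used in \cite{EGT,Yang}.

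Section~\ref{sec:prelim} collects the tools: facts on log-concave measures and entropy, a variance inequality coming from the moment map, and stochastic localization. Section~\ref{sec:proof} contains the two new lemmas and the proofs of the theorems.

\vskip 20pt
\section{\bf Preliminaries}\label{sec:prelim}
\vskip 5pt

The symbols $c,c_0,C_1,C_2,\kappa$ stand for positive absolute constants. We use $x\otimes y$ for the matrix $(x_iy_j)$, and $\langle\cdot,\cdot\rangle$ for both the Euclidean and the Hilbert--Schmidt inner product. For a positive definite matrix $A$ we set $|x|_A^2=\langle Ax,x\rangle$.

\subsection{Log-concave measures}
\

A log-concave probability measure has a density $e^{-V}$ with $V:\R^n\to(-\infty,+\infty]$ convex and lower semicontinuous. Such a $V$ satisfies $V(x)\ge\alpha|x|-\alpha'$ for some $\alpha,\alpha'>0$. If log-concave probability densities converge almost everywhere to a probability density, then $\alpha,\alpha'$ can be chosen uniformly along the sequence; see, e.g., \cite{CS}. In that case the moments and the entropies converge.

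We call a convex function $V:\R^n\to\R$ \emph{regular} if it is smooth and its first and second derivatives are bounded. Here $e^{-V}$ need not be integrable. For regular $V$, let $\cM(V)$ be the class of compactly supported probability measures with a density $e^{-V-W}$, where $W:\R^n\to(-\infty,+\infty]$ is convex. For $\nu\in\cM(V)$ we denote the barycenter by $a$ and the covariance matrix by $A$, and we put
\begin{equation}\label{eq:gSm}
g=\int\nabla V\,d\nu,\qquad S=\int\nabla V\otimes(x-a)\,d\nu,\qquad m=\tr S.
\end{equation}

We need the Poincar\'e inequality for quadratic forms, due to Letwin \cite{Letwin}. It is also a special case of the Kannan--Lov\'asz--Simonovits conjecture, for whose proof see \cite{BKL}.

\begin{theorem}[\cite{Letwin}]\label{thm:quadratic}
There is an absolute constant $\kappa$ such that $\Var\langle H\xi,\xi\rangle\le\kappa\|H\|_\HS^2$ for every symmetric matrix $H$ and every log-concave random vector $\xi$ with mean zero and covariance $\Id$.
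\end{theorem}

For such a vector $\xi$ and $y\in\R^n$, let $\Theta(y)=\E[\langle\xi,y\rangle\,\xi\otimes\xi]$. Since $\|\Theta(y)\|_\HS^2$ is the covariance of $\langle\xi,y\rangle$ and $\langle\Theta(y)\xi,\xi\rangle$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:third}
\|\Theta(y)\|_\HS^2\le\kappa|y|^2.
\end{equation}

\subsection{Entropy}
\

If $X$ has density $\rho$, its entropy is $h(X)=-\int\rho\ln\rho$. The relative entropy is $D(\nu\|\mu)=\int\ln\frac{d\nu}{d\mu}\,d\nu$, and it is $+\infty$ unless $\nu\ll\mu$. We use the same notation for a random vector and for its law. By Jensen's inequality,
\begin{equation}\label{eq:support}
e^{-D(X\|\mu)}\le\mu(L)\qquad\text{if }X\in L\text{ almost surely},
\end{equation}
with equality when the law of $X$ is the normalized restriction of $\mu$ to $L$.

Let $d\mu=e^{-V}dx$ be a log-concave probability measure, and suppose that $D(X\|\mu)<\infty$. The Gibbs variational principle gives $\frac12\E V(X)\le D(X\|\mu)+\ln\int e^{-V/2}dx<\infty$. Hence $\E|X|$ and $h(X)$ are finite, and
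\begin{equation}\label{eq:DVh}
D(X\|\mu)=\E V(X)-h(X).
\end{equation}
Relative entropy is weakly lower semicontinuous. Applying \eqref{eq:DVh} with $V(x)=|x|+\mathrm{const}$, we see that $h$ is upper semicontinuous along weakly convergent, uniformly integrable sequences.

\begin{theorem}[\cite{McCann}]\label{thm:McCann}
Let $X_0,X_1$ be bounded random vectors with finite entropies, coupled by the Brenier map. Then, for all $\lambda\in[0,1]$,
\begin{equation}\label{eq:McCann}
e^{h((1-\lambda)X_0+\lambda X_1)/n}\ge(1-\lambda)e^{h(X_0)/n}+\lambda e^{h(X_1)/n}.
\end{equation}
\end{theorem}

\subsection{The moment map method}
\

The moment map was constructed by Cordero-Erausquin and Klartag \cite{CK}. For the Hessian bound below see \cite{Klartag} and \cite[Section 2]{Fathi}. Smoothness follows from the regularity theory of optimal transport; see \cite{CF}.

\begin{theorem}[\cite{CK,Fathi,Klartag}]\label{thm:moment}
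Let $d\nu=e^{-U}dx$ be a centered probability measure, where $U$ is smooth on $\R^n$ and $\Hess U\ge\alpha\,\Id$ with $\alpha>0$. There is a smooth convex function $\varphi$ on $\R^n$ such that $\nabla\varphi$ is a diffeomorphism of $\R^n$ pushing $e^{-\varphi}dx$ forward to $\nu$, and $0<\Hess\varphi\le\alpha^{-1}\Id$.
\end{theorem}

The next statement is an infinitesimal (B)-inequality without symmetry. Its proof follows the moment-map approach to the logarithmic Brunn--Minkowski inequality \cite{OpenAI} (see also \cite{LSX}), and we claim no novelty for the method. We give all the details, since we need this particular form.

\begin{theorem}\label{thm:variance}
Let $V$ be regular and $\nu\in\cM(V)$. In the notation \eqref{eq:gSm},
\begin{equation}\label{eq:variance}
\Var_\nu\big(V-\langle g,x\rangle\big)\le m\le n.
\end{equation}
\end{theorem}

\begin{proof}
Convolve $e^{-W}$ with the centered Gaussian density of covariance $k^{-1}\Id$, and multiply the result by $e^{-|x|^2/k}$. These functions converge to $e^{-W}$ in $L^1(e^{r|x|}dx)$ for every $r$. So it is enough to prove \eqref{eq:variance} for $d\nu=e^{-U}dx$, $U=V+W$, where $W$ is smooth and $\Hess W$ lies between two positive multiples of $\Id$. After a translation, $\nu$ is centered. Integration by parts gives $m=n-\int\langle\nabla W(x)-\nabla W(0),x\rangle\,d\nu\le n$.

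Let $\Psi$ be the Legendre transform of the function $\varphi$ in Theorem~\ref{thm:moment}, and let $\tau=(\tau^{ij})=(\Hess\Psi)^{-1}$. The matrix $\tau$ is bounded. Subscripts on $u,w,U,\Psi$ denote partial derivatives, and repeated indices are summed. Write $\Div v=\partial_iv^i-U_iv^i$, and let $\Div$ act on symmetric matrix fields column by column. Differentiating the equation $\ln\det\Hess\Psi=-U+\langle x,\nabla\Psi\rangle-\Psi$ gives
\begin{equation}\label{eq:stein}
\Div\tau=-x.
\end{equation}
Hence $m=\int\tr(\tau\Hess V)\,d\nu$, and $\cL u:=\Div(\tau\nabla u)=\tau^{ij}u_{ij}-x^iu_i$.

For $u\in C_c^\infty(\R^n)$, set
\[
Q=\tau\Hess u,\qquad B=Q\tau,\qquad v=-\Div B,\qquad J=(\partial_jv^i).
\]
By \eqref{eq:stein},
\begin{equation}\label{eq:v}
v^j=-\tau^{ki}\partial_iQ^j_k+x^kQ^j_k.
\end{equation}
Since $\partial_k\tau^{ij}=-\tau^{ia}\Psi_{abk}\tau^{bj}$, this says that $v=-\tau\nabla w$ with $w=\cL u+u$. Therefore
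\begin{equation}\label{eq:divdiv}
\cL(\cL+1)u=-\Div v=\Div\Div B,
\end{equation}
and the matrix $\tau^{-1}J=(-w_{ij}+\Psi_{ijk}\tau^{kl}w_l)$ is symmetric.

We compute $\int\tr(JQ)\,d\nu$ in two ways. Differentiating $v^j=-\partial_iB^{ij}+U_iB^{ij}$ and integrating by parts, we get
\[
\int\tr(JQ)\,d\nu=\int\big(\tr(\Hess U\,B\tau^{-1}B)+R_1\big)\,d\nu,
\qquad R_1=\partial_iQ^k_j\,\partial_kB^{ij}.
\]
Differentiating \eqref{eq:v} instead, and integrating by parts with the help of \eqref{eq:stein}, we get
\[
\int\tr(JQ)\,d\nu=\int\big(\tr Q^2+R_2\big)\,d\nu,
\qquad R_2=\tau^{ki}\,\partial_lQ^j_k\,\partial_iQ^l_j-\partial_l\tau^{ki}\,\partial_iQ^j_k\,Q^l_j.
\]
Both $R_1$ and $R_2$ are invariant under linear changes of coordinates, so we may evaluate them at a point where $\tau=\Id$. With $E_{ijk}=\Psi_{ija}u_{ak}$, at that point we have
\[
\partial_kQ^i_j=u_{ijk}-E_{ikj},\qquad\partial_kB^{ij}=u_{ijk}-E_{ikj}-E_{jki}.
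\]
It follows that
\[
R_1=u_{ijk}u_{ijk}-3u_{ijk}E_{ijk}+E_{ijk}E_{ijk}+E_{ikj}E_{jki},
\qquad
R_2=u_{ijk}u_{ijk}-u_{ijk}E_{ijk},
\]
and so
\[
R_1+R_2=\frac12\sum_{i,j,k}(2u_{ijk}-E_{ikj}-E_{jki})^2\ge0.
\]
Also $\tr(J-Q)^2\ge0$, because $\tau^{-1}(J-Q)$ is symmetric. Adding the two formulas, we conclude that
\[
\int\tr(\Hess U\,B\tau^{-1}B)\,d\nu\le\int\big(2\tr(JQ)-\tr Q^2\big)\,d\nu\le\int\tr J^2\,d\nu.
\]
For any $b\in\R^n$, Bochner's formula for the field $v+b$ reads
\[
\int\big(\Div(v+b)\big)^2d\nu=\int\big(\tr J^2+\langle\Hess U(v+b),v+b\rangle\big)\,d\nu\ge\int\tr J^2\,d\nu.
\]
Put $\phi=\cL(\cL+1)u$. Using \eqref{eq:divdiv}, the Cauchy--Schwarz inequality, the bounds $0\le\Hess V\le\Hess U$ and the last two displays, we obtain
\begin{equation}\label{eq:test}
\begin{aligned}
\int\phi V\,d\nu=\int\tr(\Hess V\,B)\,d\nu
&\le\sqrt m\,\Big(\int\tr(\Hess V\,B\tau^{-1}B)\,d\nu\Big)^{\frac12}\\
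&\le\sqrt m\,\big\|\phi+\langle b,\nabla U\rangle\big\|_{L^2(\nu)}.
\end{aligned}
\end{equation}

We next show that every function orthogonal to all such $\phi$ is affine. The metric $\tau^{-1}$ is complete, and $\cL$ is its weighted Laplacian with respect to $\nu$. By Chernoff's theorem \cite{Chernoff}, $\cL$ and $\cL^2$ are essentially self-adjoint on $C_c^\infty(\R^n)$. A function $u\in L^2(\nu)$ orthogonal to all $\phi$ thus lies in the kernel of $\cL(\cL+1)$, and it is a limit in the graph norm of functions $u^{(k)}\in C_c^\infty(\R^n)$. By \eqref{eq:divdiv},
\[
\int\tr(\tau\Hess u^{(k)})^2\,d\nu=\int u^{(k)}\,\cL(\cL+1)u^{(k)}\,d\nu\longrightarrow0.
\]
So $\Hess u=0$ in the sense of distributions, as claimed. Consequently, the inequality between the two ends of \eqref{eq:test} holds for every $\phi\in L^2(\nu)$ orthogonal to the affine functions.

Finally, let $F$ be the function $V-\langle g,x\rangle$ minus its mean. Take $b=\int xF\,d\nu$ and $\phi=F-\langle b,\nabla U\rangle$. Then $\phi$ is orthogonal to the affine functions, and
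\[
\int\phi V\,d\nu=\int FV\,d\nu-\langle b,g\rangle=\int F^2\,d\nu.
\]
Now \eqref{eq:test} gives $\int F^2\,d\nu\le m$.
\end{proof}

\subsection{Stochastic localization}\label{sec:SL}
\

Let $V$ be regular, let $\nu^0\in\cM(V)$, and let $\nu^1$ be a compactly supported probability measure with a density. Let $\beta_t$ be a standard Brownian motion in $\R^n$ with filtration $\cF_t$. Following Eldan \cite{Eldan}, we consider the random probability measures
\[
d\nu^i_t\ \propto\ e^{\langle\theta^i_t,x\rangle-\frac12\langle P_tx,x\rangle}\,d\nu^i,\qquad i=0,1,
\]
with barycenters $a^i_t$ and covariance matrices $A^i_t$, where
\begin{equation}\label{eq:SDE}
d\theta^i_t=\Gamma_ta^i_t\,dt+\Gamma_t^{1/2}d\beta_t,\qquad dP_t=\Gamma_t\,dt,\qquad\theta^i_0=0,\quad P_0=0.
\end{equation}
We shall take either $\Gamma_t=(A^0_t)^{-1}$ or $\Gamma_t=(A^0_t+A^1_t)^{-1}$. In both cases $0<\Gamma_t\le(A^0_t)^{-1}$, and the coefficients are smooth functions of $(\theta^0,\theta^1,P)$. So \eqref{eq:SDE} has a unique solution up to an explosion time. Since $P_t\ge0$, we have $\nu^0_t\in\cM(V)$. We write $g_t,S_t,m_t$ for the quantities \eqref{eq:gSm} of $\nu^0_t$.

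As in \cite{Eldan}, It\^o's formula gives
\begin{equation}\label{eq:density}
\frac{d\nu^i_t}{d\nu^i}(x)=\exp\Big(\int_0^t\langle x-a^i_s,\Gamma_s^{1/2}d\beta_s\rangle-\frac12\int_0^t|x-a^i_s|_{\Gamma_s}^2\,ds\Big)
\end{equation}
and, for every continuous function $\phi$,
\begin{equation}\label{eq:martingale}
d\int\phi\,d\nu^i_t=\Big\langle\int\phi(x)(x-a^i_t)\,d\nu^i_t,\ \Gamma_t^{1/2}d\beta_t\Big\rangle.
\end{equation}
In particular,
\begin{equation}\label{eq:dadg}
da^i_t=A^i_t\Gamma_t^{1/2}d\beta_t,\qquad dg_t=S_t\Gamma_t^{1/2}d\beta_t.
\end{equation}
Abbreviate $A=A^0_t$ and $\Gamma=\Gamma_t$. Let $\Theta$ be the map in \eqref{eq:third} for the vector $\xi=A^{-1/2}(x-a^0_t)$ under $\nu^0_t$, and let $\Theta_k=\Theta(A^{1/2}\Gamma^{1/2}e_k)$. Then
\begin{equation}\label{eq:dA}
\begin{aligned}
dA&=\sum_kA^{1/2}\Theta_kA^{1/2}\,d\beta^k-A\Gamma A\,dt,\\
dA^{-1}&=-\sum_kA^{-1/2}\Theta_kA^{-1/2}\,d\beta^k+\Big(\Gamma+\sum_kA^{-1/2}\Theta_k^2A^{-1/2}\Big)dt.
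\end{aligned}
\end{equation}
We have $\sum_k|\Theta_ky|^2=\|\Theta(y)A^{1/2}\Gamma^{1/2}\|_\HS^2$ and $\Gamma\le A^{-1}$, so \eqref{eq:third} yields
\begin{equation}\label{eq:Theta}
\sum_k\Theta_k^2\le\kappa\,\Id.
\end{equation}
Thus $e^{-(1+\kappa)t}\tr A^{-1}$ is a nonnegative local supermartingale. It follows that
\begin{equation}\label{eq:integrable}
\E\int_0^T\tr\Gamma_t\,dt<\infty\qquad\text{for every }T<\infty,
\end{equation}
where at first the integral is stopped at the explosion time. Since the $a^i_t$ are bounded, \eqref{eq:SDE} and \eqref{eq:integrable} show that there is no explosion. The processes in \eqref{eq:martingale} are bounded, and so they are martingales on $[0,\infty)$.

\vskip 20pt
\section{\bf Proof of the main results}\label{sec:proof}
\vskip 5pt

We begin with the estimate that is responsible for the order $\frac1n$.

\begin{lemma}\label{lem:HS}
Let $V$ be regular and $\nu\in\cM(V)$. In the notation \eqref{eq:gSm},
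\[
\|A^{1/2}SA^{-1/2}\|_\HS^2\le C_1m,
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
The change of variables $x\mapsto A^{-1/2}(x-a)$ replaces $S$ by $A^{1/2}SA^{-1/2}$, so we may assume that $a=0$ and $A=\Id$. Moving a linear function from $V$ to $W$ does not change $S$, so we may also assume that $g=0$.

Run the process of Section~\ref{sec:SL} with $\nu^0=\nu$ and $\Gamma_t=A_t^{-1}$, and omit the superscript $0$. The matrix $S_t+g_t\otimes a_t=\int\nabla V\otimes x\,d\nu_t$ is a martingale. By \eqref{eq:dadg}, the drift of $g_t\otimes a_t$ is $S_t$. Hence
\begin{equation}\label{eq:decay}
\E S_t=e^{-t}S,\qquad\E[g_t\otimes a_t]=(1-e^{-t})S.
\end{equation}

We first estimate $g_t$. Let $b_t=\int V(x)(x-a_t)\,d\nu_t$. By \eqref{eq:martingale}, It\^o's isometry and Theorem~\ref{thm:variance},
\[
\int_0^\infty\E|b_t|^2_{A_t^{-1}}\,dt\le\Var_\nu(V)\le m.
\]
By Bessel's inequality and Theorem~\ref{thm:variance}, now applied to $\nu_t$,
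\[
|b_t-A_tg_t|^2_{A_t^{-1}}\le\Var_{\nu_t}\big(V-\langle g_t,x\rangle\big)\le m_t.
\]
Since $\int_0^\infty\E m_t\,dt=m$ by \eqref{eq:decay}, these two bounds give
\begin{equation}\label{eq:gbound}
\int_0^\infty\E|g_t|_{A_t}^2\,dt\le4m.
\end{equation}

Next, let $y=A_t^{-1/2}Sa_t$ and $N=A_t^{-1/2}SA_t^{1/2}$, where $S=S_0$ is the initial matrix. By \eqref{eq:dadg}, \eqref{eq:dA} and \eqref{eq:Theta}, the drift of $|y|^2=\langle A_t^{-1}Sa_t,Sa_t\rangle$ is
\[
\|N\|_\HS^2+|y|^2+\sum_k|\Theta_ky|^2-2\sum_k\langle\Theta_ky,Ne_k\rangle\le2\|N\|_\HS^2+(1+2\kappa)|y|^2.
\]
Likewise, the drift of $\|N\|_\HS^2=\tr(A_t^{-1}SA_tS^T)$ is
\[
\sum_k\|\Theta_kN\|_\HS^2-\sum_k\langle\Theta_kN,N\Theta_k\rangle\le2\kappa\|N\|_\HS^2.
\]
So $e^{-(2+2\kappa)t}(|y|^2+\|N\|_\HS^2)$ is a nonnegative local supermartingale, and
\[
\E|Sa_t|^2_{A_t^{-1}}\le e^{(2+2\kappa)t}\|S\|_\HS^2.
\]
By \eqref{eq:decay} and the Cauchy--Schwarz inequality, for $0\le t\le1$ we get
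\[
(1-e^{-t})^2\|S\|_\HS^4=\big(\E\langle g_t,Sa_t\rangle\big)^2\le e^{2+2\kappa}\|S\|_\HS^2\;\E|g_t|_{A_t}^2.
\]
Integrating over $[0,1]$ and using \eqref{eq:gbound} completes the proof.
\end{proof}

The second lemma turns a difference of mean potentials into a gain in entropy. It makes no convexity assumption on $\nu^1$.

\begin{lemma}\label{lem:coupling}
Let $V$ be regular, let $\nu^0\in\cM(V)$, and let $\nu^1$ be a compactly supported probability measure with finite entropy. Let $a^0,a^1$ be their barycenters, let $g=\int\nabla V\,d\nu^0$, and set
\[
\delta=\int V\,d\nu^0-\int V\,d\nu^1-\langle g,a^0-a^1\rangle,\qquad\delta_+=\max(\delta,0).
\]
Then $\delta\le n$, and there is a coupling $(X_0,X_1)$ of $\nu^0$ and $\nu^1$ such that, for all $\lambda\in[0,1]$,
\begin{equation}\label{eq:gain}
h((1-\lambda)X_0+\lambda X_1)\ge(1-\lambda)h(X_0)+\lambda h(X_1)+c_0\lambda(1-\lambda)\frac{\delta_+^2}{n},
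\end{equation}
where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Run the process of Section~\ref{sec:SL} with $\Gamma_t=(A^0_t+A^1_t)^{-1}$ up to a deterministic time $T$, to be chosen at the end. Conditionally on $\cF_T$, let $(X_0,X_1)$ be the Brenier coupling of $\nu^0_T$ and $\nu^1_T$. This coupling depends continuously on $(\theta^0_T,\theta^1_T,P_T)$, so the construction is measurable. By \eqref{eq:martingale}, the conditional law of $X_i$ given $\cF_t$ is $\nu^i_t$ for $t\le T$. In particular, $X_i$ has law $\nu^i$. Put
\[
\Delta_t=\Gamma_t^{1/2}(A^0_t-A^1_t)\Gamma_t^{1/2},\qquad G=\int_0^T\E\|\Delta_t\|_\HS^2\,dt.
\]

\emph{The gain in entropy is bounded below in terms of $G$.} Fix $\lambda$, and set
\[
Z=(1-\lambda)X_0+\lambda X_1,\qquad\bar a_t=(1-\lambda)a^0_t+\lambda a^1_t,\qquad\bar A_t=(1-\lambda)A^0_t+\lambda A^1_t.
\]
Let $Y_t=\int_0^t\Gamma_s^{1/2}d\beta_s$, which is square integrable by \eqref{eq:integrable}. For $z\in\R^n$ define
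\[
\cE(z)=\exp\Big(\langle z,Y_T\rangle-\int_0^T\langle\bar a_t,dY_t\rangle-\frac12\int_0^T|z-\bar a_t|_{\Gamma_t}^2\,dt\Big).
\]
For fixed $z$ this is a stochastic exponential, so $\E\,\cE(z)\le1$. Since $\E[Z\mid\cF_t]=\bar a_t$, formula \eqref{eq:dadg} gives
\[
\E\langle Z,Y_T\rangle=\E\langle\bar a_T,Y_T\rangle=\int_0^T\E\tr(\Gamma_t\bar A_t)\,dt.
\]
Moreover $\Cov(Z\mid\cF_t)=\bar A_t-\lambda(1-\lambda)\Sigma_t$, where $\Sigma_t=\Cov(X_1-X_0\mid\cF_t)$. Therefore
\begin{equation}\label{eq:logE}
\E\ln\cE(Z)=\frac12\int_0^T\E\tr(\Gamma_t\bar A_t)\,dt+\frac{\lambda(1-\lambda)}2\int_0^T\E\tr(\Gamma_t\Sigma_t)\,dt.
\end{equation}
When $\lambda=i\in\{0,1\}$, we have $\cE=d\nu^i_T/d\nu^i$ by \eqref{eq:density}, and \eqref{eq:logE} becomes
\begin{equation}\label{eq:hi}
h(X_i)-\E h(\nu^i_T)=\frac12\int_0^T\E\tr(\Gamma_tA^i_t)\,dt.
\end{equation}
For general $\lambda$, Theorem~\ref{thm:McCann} shows that $Z$ has a conditional density $q_T$ given $\cF_T$, with
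\[
h(q_T)\ge(1-\lambda)h(\nu^0_T)+\lambda h(\nu^1_T).
\]
The density of $Z$ is $q=\E q_T$. All the entropies involved are bounded above, because $Z$ is bounded, and they are integrable by \eqref{eq:hi}. Jensen's inequality gives
\[
\E h(q_T)+\E\ln\cE(Z)-h(Z)=\E\ln\frac{q(Z)\cE(Z)}{q_T(Z)}\le\ln\int q(z)\,\E\,\cE(z)\,dz\le0.
\]
Combining this with \eqref{eq:logE} and \eqref{eq:hi}, we find
\[
h(Z)\ge(1-\lambda)h(X_0)+\lambda h(X_1)+\frac{\lambda(1-\lambda)}2\int_0^T\E\tr(\Gamma_t\Sigma_t)\,dt.
\]
Given $\cF_t$, the covariance matrices of $\Gamma_t^{1/2}X_0$ and $\Gamma_t^{1/2}X_1$ add up to $\Id$. In a suitable orthonormal basis they are therefore diagonal, with entries $\alpha_j$ and $1-\alpha_j$. The triangle inequality in $L^2$, applied to each coordinate, yields
\begin{equation}\label{eq:bures}
\tr(\Gamma_t\Sigma_t)\ge\sum_j\big(\sqrt{\alpha_j}-\sqrt{1-\alpha_j}\big)^2\ge\frac12\sum_j(2\alpha_j-1)^2=\frac12\|\Delta_t\|_\HS^2.
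\end{equation}
Thus
\begin{equation}\label{eq:gainG}
h(Z)\ge(1-\lambda)h(X_0)+\lambda h(X_1)+\frac{\lambda(1-\lambda)}4\,G.
\end{equation}

\emph{The number $\delta$ is bounded above in terms of $G$.} Integrate the convexity inequality $V(x)-V(y)\le\langle\nabla V(x),x-y\rangle$ with respect to $d\nu^0_t(x)\,d\nu^1_t(y)$. This gives
\begin{equation}\label{eq:convexity}
\int V\,d\nu^0_t-\int V\,d\nu^1_t\le m_t+\langle g_t,a^0_t-a^1_t\rangle.
\end{equation}
At $t=0$ we obtain $\delta\le m_0\le n$, by Theorem~\ref{thm:variance}. By \eqref{eq:dadg}, the drift of $\langle g_t,a^0_t-a^1_t\rangle$ is
\[
\eta_t=\tr\big(S_t\Gamma_t(A^0_t-A^1_t)\big).
\]
The left side of \eqref{eq:convexity} is a martingale, so taking expectations yields
\begin{equation}\label{eq:delta}
\delta\le\E m_t+\int_0^t\E\eta_s\,ds,\qquad0\le t\le T.
\end{equation}
With $A=A^0_t$ we have $\Gamma_t(A^0_t-A^1_t)=2\Gamma_tA-\Id$, and so
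\[
\eta_t=\tr\Big(A^{1/2}S_tA^{-1/2}\,\big(2A^{1/2}\Gamma_tA^{1/2}-\Id\big)\Big).
\]
The matrix $2A^{1/2}\Gamma_tA^{1/2}-\Id$ is symmetric and has the same eigenvalues as $\Delta_t$. Lemma~\ref{lem:HS}, applied to $\nu^0_t$, therefore gives $|\eta_t|\le\sqrt{C_1m_t}\,\|\Delta_t\|_\HS$. Setting $M=\int_0^T\E m_t\,dt\le nT$, we get
\begin{equation}\label{eq:eta}
\int_0^T\E|\eta_t|\,dt\le\sqrt{C_1MG}.
\end{equation}

To bound $M$, note that $m_t+\langle g_t,a^0_t\rangle$ is a martingale, while the drift of $\langle g_t,a^0_t\rangle$ is $\tr(S_t\Gamma_tA^0_t)=\frac12(m_t+\eta_t)$. Hence
\[
0\le\E m_T=m_0-\frac M2-\frac12\int_0^T\E\eta_t\,dt.
\]
By \eqref{eq:eta}, this implies $M\le2n+\sqrt{C_1MG}$, and so
\begin{equation}\label{eq:M}
M\le4n+C_1G.
\end{equation}
Averaging \eqref{eq:delta} over $t\in[0,T]$ and using \eqref{eq:eta} again, we obtain
\begin{equation}\label{eq:deltaG}
\delta\le\frac MT+\sqrt{C_1MG}.
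\end{equation}

If $\delta\le0$, then \eqref{eq:gain} follows from \eqref{eq:gainG} for any $T$. If $\delta>0$, let $C_2=4+C_1$ and choose $T=2C_2n/\delta$. Either $G>n\ge\delta^2/n$, or $G\le n$. In the second case \eqref{eq:M} and \eqref{eq:deltaG} give $\delta/2\le\sqrt{C_1C_2nG}$. So in both cases $G\ge4c_0\delta^2/n$ for an absolute constant $c_0>0$, and \eqref{eq:gainG} yields \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $d\mu=e^{-V}dx$ and $d\mu_0=f\,d\mu$. We may assume that $f=0$ on $\{V=+\infty\}$. Since $\ln f$ is bounded above by an affine function, $f$ is locally bounded and $D(\mu_0\|\mu)<\infty$. Thus both $\mu_0$ and $\mu_1$ have finite entropy, finite first moment and finite mean potential. Put
\[
\delta=\int V\,d\mu_0-\int V\,d\mu_1.
\]
Steps 1 and 2 extend Lemma~\ref{lem:coupling} to the pair $\mu_0,\mu_1$. Step 3 chooses between the resulting coupling and that of McCann.

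\textbf{Step 1.} Regularization of the potential.

The functions $\inf_y(V(y)+k|x-y|)$ are convex and $k$-Lipschitz, and they increase to $V$. Mollify the $k$-th one at scale $k^{-2}$ and subtract $k^{-1}$. For large $k$, this gives regular functions $V_k\le V$ with a common lower bound $\alpha|x|-\alpha'$. They converge to $V$ pointwise, and locally uniformly in the interior of $\{V<\infty\}$. By dominated convergence, $e^{-V_k}\to e^{-V}$ in $L^1$. After replacing $(V_k)$ by a subsequence, \eqref{eq:position} shows that
\[
F_k(w):=\int_{|x|\le k}f(x)e^{-V_k(x+w)}\,dx\le1+\frac1k\qquad\text{for all }w\in\R^n.
\]
On the other hand, $F_k(0)\ge\mu_0(\{|x|\le k\})\to1$.

Let $w_k$ be a maximum point of $\ln F_k(w)-\frac12|w|^2$. The two bounds above imply that $w_k\to0$ and $F_k(w_k)\to1$. Define
\[
\widetilde V_k(x)=V_k(x+w_k),\qquad d\mu_{0,k}=\frac{\mathbf 1_{\{|x|\le k\}}\,f\,e^{-\widetilde V_k}}{F_k(w_k)}\,dx.
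\]
Then $\mu_{0,k}\in\cM(\widetilde V_k)$, and the first-order condition at $w_k$ reads
\begin{equation}\label{eq:gk}
\int\nabla\widetilde V_k\,d\mu_{0,k}=-w_k\longrightarrow0.
\end{equation}
The densities of $\mu_{0,k}$ are log-concave and converge almost everywhere to that of $\mu_0$. So their moments and entropies converge as well. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{k\to\infty}\int\widetilde V_k\,d\mu_{0,k}\ge\int V\,d\mu_0.
\end{equation}

\textbf{Step 2.} Passage to the limit.

Let $\mu_{1,k}$ be the normalized restriction of $\mu_1$ to $\{|x|\le k\}$, translated by $-w_k$. Then $\mu_{1,k}\to\mu_1$ weakly, and the first moments and the entropies converge. Since $V_k\le V$, we also have
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\int\widetilde V_k\,d\mu_{1,k}\le\int V\,d\mu_1.
\end{equation}
Apply Lemma~\ref{lem:coupling} to $\widetilde V_k$, $\mu_{0,k}$ and $\mu_{1,k}$, and let $\delta_k\le n$ be the number defined there. By \eqref{eq:gk}, \eqref{eq:fatou} and \eqref{eq:upper},
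\[
\delta\le\liminf_{k\to\infty}\delta_k\le n.
\]
The couplings supplied by the lemma are uniformly integrable, so a subsequence converges weakly to a coupling $\pi$ of $\mu_0$ and $\mu_1$. By the upper semicontinuity of $h$, the coupling $\pi$ satisfies \eqref{eq:gain} for all $\lambda$, with the present value of $\delta$. In the same way, Theorem~\ref{thm:McCann} gives a coupling $\pi'$ of $\mu_0$ and $\mu_1$ that satisfies \eqref{eq:McCann} for all $\lambda$.

\textbf{Step 3.} The choice of the coupling.

Set
\[
s=\frac{D(\mu_0\|\mu)-D(\mu_1\|\mu)}n\ge0,\qquad r=\frac{h(\mu_1)-h(\mu_0)}n=s-\frac\delta n.
\]
Fix $\lambda\in[0,1]$, and let $\psi(t)=\ln(1-\lambda+\lambda e^t)-\lambda t$. This function is convex, $\psi(0)=\psi'(0)=0$, and
\begin{equation}\label{eq:psi}
e^{-1}\lambda(1-\lambda)\le\psi''(t)\le e\,\lambda(1-\lambda),\qquad0\le t\le1.
\end{equation}
With $Z=(1-\lambda)X_0+\lambda X_1$ and $p=\frac cn$, inequality \eqref{eq:entropic} is equivalent to
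\[
(1-\lambda)D(X_0\|\mu)+\lambda D(X_1\|\mu)-D(Z\|\mu)\ge\frac nc\,\psi(cs).
\]
By \eqref{eq:DVh} and the convexity of $V$, it is enough to prove that
\begin{equation}\label{eq:target}
h(Z)-(1-\lambda)h(X_0)-\lambda h(X_1)\ge\frac nc\,\psi(cs).
\end{equation}
We take $c=\min\big(\frac{c_0}{2e},\frac1{4e^2}\big)$ and distinguish two cases.

Suppose first that $\delta\ge ns/2$. Then $s\le2$, and we use the coupling $\pi$. By \eqref{eq:psi},
\[
\frac nc\,\psi(cs)\le\frac{ec}2\lambda(1-\lambda)ns^2\le c_0\lambda(1-\lambda)\frac{\delta^2}n,
\]
so \eqref{eq:target} follows from \eqref{eq:gain}.

Suppose next that $\delta<ns/2$. Since also $\delta\le n$, we have $r\ge\sigma(s)$, where $\sigma(t)=\max(\frac t2,t-1)$. We use the coupling $\pi'$. By \eqref{eq:McCann}, the left side of \eqref{eq:target} is at least $n\psi(r)\ge n\psi(\sigma(s))$. It remains to check that $\psi(\sigma(t))\ge\frac1c\psi(ct)$ for $t\ge0$. Both sides vanish at $0$, so we compare their derivatives. For $0<t<2$, \eqref{eq:psi} gives
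\[
\frac12\psi'\Big(\frac t2\Big)\ge\frac{\lambda(1-\lambda)t}{4e}\ge ec\,\lambda(1-\lambda)t\ge\psi'(ct).
\]
For $t>2$ we have $t-1\ge ct$, and so $\psi'(t-1)\ge\psi'(ct)$. This proves \eqref{eq:target}.

The choice between $\pi$ and $\pi'$ does not depend on $\lambda$, so a single coupling works for all $\lambda$. In the last assertion of the theorem both measures are admissible, and we may interchange them if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $\mu$ to $K$ and $L$. Then $\mu_0$ is admissible, and
\[
D(\mu_1\|\mu)=-\ln\mu(L)\le-\ln\mu(K)=D(\mu_0\|\mu).
\]
Let $(X_0,X_1)$ be the coupling of Theorem~\ref{main}, and let $0<\lambda<1$. Almost surely, $(1-\lambda)X_0+\lambda X_1$ belongs to the open set $(1-\lambda)\operatorname{int}K+\lambda L$, which is contained in $(1-\lambda)K+\lambda L$. So \eqref{eq:support} and \eqref{eq:entropic} give \eqref{eq:dimBM}, even with the inner measure on the left.
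\end{proof}

\begin{remark}
For two symmetric convex sets and an even measure, the exponent $\frac1n$ that follows from \cite{OpenAI} is better than ours by a constant factor. What Theorems~\ref{main} and~\ref{sets} add is the coupling, and the removal of all convexity and symmetry assumptions on one of the two inputs.

Our argument loses constant factors in Lemma~\ref{lem:HS}, in the comparison of covariances \eqref{eq:bures}, and in the division into cases in Step 3. We do not know whether the two theorems hold with $c=1$.
\end{remark}

\vskip 20pt

\end{document}
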